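# Integral Lines of the Melvin–Morton Expansion and the Orientation of a Knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lines of the Melvin–Morton expansion come from trivalent graphs whose edges carry functions of a variable $t$. Reversing the knot replaces $t$ by $t^{-1}$. We prove that a graph with at most four loops and Laurent polynomial labels is equal to its conjugate over the integers. Hence no weight system on these graphs, with values in any abelian group, is sensitive to orientation. This strengthens the rational theorems of Moskovich–Ohtsuki and Kuperberg. It does not settle the orientation problem in general.

## 1. Introduction

It is an old question whether Vassiliev invariants can tell a knot from its reverse. If they cannot, then they also fail to separate prime unoriented knots [7]. The loop expansion divides this question into one problem for each loop order.

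Let $V_\alpha(\mathcal K)$ be the colored Jones polynomial of a knot $\mathcal K$, normalized to be 1 on the unknot. Put $h=q-1$, $t=q^\alpha$ and $z=t^{1/2}-t^{-1/2}$. L. Rozansky conjectured [11] and then proved [12] that

$$V_\alpha(\mathcal K)=\sum_{n\ge0}\frac{P^{(n)}(\mathcal K;z)}{\nabla^{2n+1}(\mathcal K;z)}\,h^n,\qquad P^{(n)}\in\mathbb Z[z^2], \tag{1.1}$$

where $\nabla$ is the Alexander–Conway polynomial. The term $n=0$ is the Melvin–Morton formula [8, 1].

S. Garoufalidis and A. Kricker [3] lifted the rationality in (1.1) to the Kontsevich integral; see also [4]. Its $g$-loop part is a combination of trivalent graphs with first Betti number $g$, whose edges carry rational functions of $t$, called beads. If $\nabla=1$, the beads are Laurent polynomials. Reversal of the knot acts by $t\mapsto t^{-1}$.

The substitution $t=e^x$ turns beads into legs, and reversal into the sign $(-1)^{\#\text{legs}}$. D. Moskovich and T. Ohtsuki [9] proved that three-loop diagrams with an odd number of legs vanish over $\mathbb Q$. G. Kuperberg [6] proved the same for four loops.

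This substitution loses information. It introduces factorials, which destroy the integrality seen in (1.1). It is not injective even over $\mathbb Q$, as B. Patureau-Mirand showed [10]. The rational theorems therefore leave open the possibility of a weight system on beaded graphs, for instance with values in $\mathbb Z/p^k$, that detects orientation. We exclude this possibility up to four loops.

Monomial beads, modulo pushing $t$ through a vertex, amount to an integral cohomology class. So we define a *diagram* to be a pair $(\Gamma,v)$. Here $\Gamma$ is a connected trivalent graph with a cyclic order at each vertex, and $v\in H^1(\Gamma;\mathbb Z)$. Loops and multiple edges are allowed. We call $v(c)$ the *holonomy* of a cycle $c$.

Let $\mathcal A_g$ be the abelian group generated by isomorphism classes of $g$-loop diagrams, modulo the AS and IHX relations. The three graphs of an IHX relation contract to one graph with a 4-valent vertex, and this identifies their cohomology groups. The *conjugate* of $D=(\Gamma,v)$ is $\bar D=(\Gamma,-v)$.

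**Theorem 1.1.** *For $g=2,3,4$, every $D\in\mathcal A_g$ satisfies $\bar D=D$.*

No integer is inverted in this statement, not even 2.

**Corollary 1.1.** *Let $2\le g\le4$, let $G$ be an abelian group, and let $W:\mathcal A_g\to G$ be a homomorphism. Then*

$$W(\Gamma,-v)=W(\Gamma,v).$$

*Suppose moreover that $G$ has no 2-torsion and that $W(\Gamma,v)$ is a polynomial function of $v$ of degree at most $n$, with $n$ odd. Then its $n$-th finite differences vanish.*

Indeed, these differences are multilinear in the $n$ increments, so $v\mapsto-v$ multiplies them by $(-1)^n$. They are the values of the weight system that $W$ induces on diagrams with $n$ legs. For $G=\mathbb Q$ every weight system on diagrams with legs arises in this way, and we recover the theorems of [9, 6].

We use two devices from those papers: graph symmetries, and the identification of a leg with a cohomology class. The new step is arithmetic. If two suitable cycles have coprime holonomies, the Euclidean algorithm makes the diagram symmetric. The relations coming from the graph $K_{3,3}$, together with the Chinese remainder theorem, reduce all other diagrams to this case.

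In Section 2 we treat diagrams with three loops or with a tadpole. In Section 3 we treat coprime holonomies. In Section 4 we complete the proof, and in Section 5 we describe its limits.

## 2. Symmetric diagrams and tadpoles

Let $\mathcal A_g^+\subset\mathcal A_g$ be the subgroup fixed by conjugation. We write $D\sim D'$ if $D\equiv\pm D'$ modulo $\mathcal A_g^+$. We have to show that $D\sim0$ for every diagram $D$.

To *flip* an edge that is not a loop means to apply IHX to it. This gives a relation $D\pm D'\pm D''=0$. Its signs will never matter.

Call an involution $\phi$ of $\Gamma$ *admissible* if it exchanges two half-edges at each of its fixed vertices. The number of fixed vertices is even, because the total number of vertices is even. Hence AS gives

$$(\Gamma,v)=(\Gamma,\phi^*v).$$

We call $(\Gamma,v)$ *symmetric* if $\phi^*v=-v$ for some admissible $\phi$. This holds whenever $v$ vanishes on all $\phi$-invariant cycles. A symmetric diagram satisfies $D\sim0$.

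For example, take two copies of a unitrivalent tree and join their corresponding leaves. The exchange of the copies fixes no vertex and acts as $-1$ on homology. Thus such a *doubled tree* is symmetric for every $v$.

The group $\mathcal A_g$ is generated by diagrams without bridges. To see this, choose a bridge that ends on a cycle and flip it. Both resulting graphs have fewer bridges.

We call a double edge a *bubble*. The bridgeless graphs that we need are as follows.

- For $g=2$ there is only the theta graph, which is a doubled tree.
- For $g=3$ there are the tetrahedron and the ring of two bubbles. The latter is a doubled tree.
- For $g=4$ the simple graphs are the prism $P$ and the complete bipartite graph $K=K_{3,3}$. Any other graph is obtained by inserting a bubble into a bridgeless three-loop graph. This gives the tetrahedron with a bubble $B$, the ring of three bubbles $N$, and a doubled tree $L$.

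In particular, Theorem 1.1 holds for $g=2$. A *tadpole* is a loop edge together with the bridge that joins it to the rest of the graph.

**Lemma 2.1.** *If $D$ has three loops, or has four loops and contains a tadpole, then $D\sim0$.*

*Proof of Lemma 2.1.* Let a tadpole of holonomy $a$ be attached to an oriented edge of a three-loop diagram $(\Gamma,v)$. By AS and IHX, the result depends only on the class $u\in H^1(\Gamma;\mathbb Z)$ of that edge, and it extends additively to all $u$. Denote it by $D(\Gamma,v,a,u)$.

These elements satisfy the IHX relations of $\Gamma$, because $u$ can be represented away from the flipped edge. Turning the tadpole over gives $D(\Gamma,v,-a,u)=D(\Gamma,v,a,-u)$. The conjugate of $D(\Gamma,v,a,u)$ is therefore $D(\Gamma,-v,a,-u)$. So $D\sim0$ whenever an admissible involution of $\Gamma$ negates both $v$ and $u$.

We may assume that $\Gamma$ is bridgeless. The ring of two bubbles is a doubled tree, so only the tetrahedron remains. Flipping one of its edges produces a ring of two bubbles and a second tetrahedron. The two tetrahedral diagrams are thus equivalent.

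Choose a nonzero integral cycle $c$ with $v(c)=u(c)=0$. We simplify it by a variant of Selling's reduction of ternary quadratic forms (see [2]). Draw the tetrahedron on a sphere, and write $c$ as a combination of the face boundaries with coefficients $x_1\le x_2\le x_3\le x_4$. The flow of $c$ along the edge between faces $i$ and $j$ is $\pm(x_i-x_j)$.

Flip the edge between faces 1 and 4. In the second tetrahedron the other five flows are unchanged, and the new edge has flow of absolute value

$$|(x_4-x_3)-(x_2-x_1)|.$$

This is smaller than $x_4-x_1$ unless three of the $x_i$ are equal. The sum of the absolute values of the flows therefore decreases until $c$ is a multiple of a triangle.

One more flip, on an edge with zero flow, makes $c$ a multiple of a quadrilateral. The half-turn of this quadrilateral fixes no vertex and reverses both diagonals. Its only invariant cycles are the multiples of the quadrilateral, so it negates $v$ and $u$.

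For a three-loop diagram, omit the tadpole and $u$ from this argument. $\Box$

From now on $g=4$. The map $v\mapsto kv$ preserves the relations and commutes with conjugation, and the case $v=0$ is trivial. Hence we assume that **$v$ is primitive**. Flips preserve this property.

**Lemma 2.2.** *Let $\Gamma$ contain a bubble of holonomy $m$, and let $e\in H^1(\Gamma;\mathbb Z)$ be the class of an edge leaving the bubble. Then $(\Gamma,v)\sim(\Gamma,v+me)$.*

*Proof of Lemma 2.2.* Orient the two edges of the bubble in the same direction and give them labels $0$ and $m$. Flip the edge labelled $0$. One resulting diagram has a tadpole. In the other, the labels of the bubble are $0$ and $-m$, which differ from the original pair by a common shift by $m$. Now apply Lemma 2.1. $\Box$

## 3. Coprime holonomies

We regard $B$ as a theta graph with a handle. The three edges of the theta graph run from a vertex $X$ to a vertex $Y$ and carry labels $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, placed next to $Y$. The handle is an arc from a point of edge $i$ to a point of edge $j\ne i$. It carries a label $r$ and a bubble whose edges have labels $0$ and $m$. Denote this diagram by $B_{ij}(\lambda;m,r)$, and put

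$$d(B)=\gcd(m,\ \lambda_1-\lambda_2,\ \lambda_1-\lambda_3).$$

**Lemma 3.1.** *Up to $\sim$, the diagram $B_{ij}(\lambda;m,r)$ does not depend on $i,j$, and it depends on $r$ only modulo $d(B)$. It is symmetric if*

$$\lambda_i=\lambda_j\qquad\text{or}\qquad 2r+m+\lambda_j-\lambda_i=0. \tag{3.1}$$

*Proof of Lemma 3.1.* Flip the edge between $X$ and a foot of the handle. This moves the foot onto each of the other two edges of the theta graph. When both feet lie on one edge, the graph is the doubled tree $L$. Thus either foot can be moved to the unoccupied edge, and such moves connect all ordered pairs $i,j$.

We can also move the initial foot from edge $i$ to the unoccupied edge $k$ through $Y$. This replaces $r$ by $r+\lambda_k-\lambda_i$. By Lemma 2.2 we can change $r$ by $m$ as well. This proves the first claim.

Consider the involution that exchanges $X$ with $Y$, exchanges the two feet, and reverses each edge of the bubble. It fixes no vertex. Its invariant cycles are the multiples of the cycle formed by edges $i$ and $j$. This gives the first condition in (3.1).

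A second involution exchanges $X$ with $Y$, fixes the other four vertices, and exchanges the two edges of the bubble. It is admissible. Its invariant cycles are spanned by the sum of two cycles through the handle, one returning through $X$ and the other through $Y$, which use different edges of the bubble. We may take their holonomies to be $r$ and $r+m+\lambda_j-\lambda_i$. This gives the second condition. $\Box$

Adding a constant to all the $\lambda_i$ does not change the diagram. So we may give the unoccupied edge the label $0$. Flipping it yields

$$B\big((a_1,a_2,0);a_3\big)\ \pm\ B\big((a_1,-a_2,0);a_3\big)\ \pm\ N(a_1,a_2,a_3)=0. \tag{3.2}$$

Here $N(a_1,a_2,a_3)$ is a ring of bubbles with holonomies $a_1,a_2,a_3$, and we have suppressed the label $r$. Both diagrams of type $B$ have $d(B)=\gcd(a_1,a_2,a_3)$. Every diagram of type $N$ occurs in such a relation, with any chosen bubble in the role of $a_3$.

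**Lemma 3.2.** *If $d(B)$ is 1 or 2, then $B\sim0$.*

*Proof of Lemma 3.2.* Write $d=d(B)$. Suppose first that the integers $(\lambda_j-\lambda_i)/d$ are not all even. Then both parities occur among them. Since $(2r+m)/d$ is an integer, we can choose $i\ne j$ so that

$$2r+m+\lambda_j-\lambda_i\equiv0\pmod{2d}.$$

After changing $r$ by a multiple of $d$, we obtain the second condition in (3.1). So $B\sim0$ in this case.

Next, suppose that $\gcd(a_1,a_2,a_3)=d$. Number the bubbles so that $a_1/d$ is odd. Then both diagrams $B$ in (3.2) are covered by the first case, and so $N(a_1,a_2,a_3)\sim0$.

Finally, take any $B$ with $d(B)=d$. Normalize its labels to $(a_1,a_2,0)$ with $a_1\le0\le a_2$. By (3.2) and the previous paragraph, we may replace them by $(a_1,-a_2,0)$. This reduces the difference between the largest and smallest labels unless two labels are equal. Once two labels are equal, Lemma 3.1 gives $B\sim0$. $\Box$

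Draw the prism on an oriented sphere. Write $P(m,n;x,y,w)$ for the diagram whose triangular faces have holonomies $m,n$ and whose square faces have holonomies $x,y,w$. These satisfy

$$m+n+x+y+w=0,$$

and their greatest common divisor is 1.

The reflection that exchanges two squares is admissible, and so is the reflection that exchanges the two triangles. Both reverse the orientation of the sphere. Hence

$$P\sim0\quad\text{if two squares, or the two triangles, have equal holonomies.} \tag{3.3}$$

Contract the edge between the faces $m$ and $w$. The face $m$ becomes a bigon lying between the faces $x$ and $y$. The other planar resolution is a graph of type $B$. The third resolution is obtained by turning the bigon over, and it is again a prism. Therefore

$$P(m,n;x,y,w)\ \pm\ P(-m,n;x+m,y+m,w)\ \pm\ B=0. \tag{3.4}$$

The bubble of this $B$ has holonomy $m$. The three cycles of its theta graph have holonomies $n$, $w$ and $-(n+w)$, so that $d(B)=\gcd(m,n,w)$. Its handle separates the faces $x$ and $y$. Changing the label of the handle therefore amounts to the substitution $(x,y)\mapsto(x-k,y+k)$. Every diagram of type $B$ occurs in a relation (3.4).

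**Lemma 3.3.** *If $\gcd(m,n)$ is 1 or 2, then $P(m,n;x,y,w)\sim0$.*

*Proof of Lemma 3.3.* By Lemma 3.2, the two prisms in (3.4) are equivalent. The same holds for either triangle and any square.

These moves allow us to change a chosen difference of two square holonomies by $\pm m$ or $\pm n$, while $|m|$ and $|n|$ stay fixed. Among three integers, two have an even difference. We can reduce that difference to zero and apply (3.3). $\Box$

## 4. Arbitrary holonomies

The graph $K_{3,3}$ relates prisms whose triangles have different holonomies.

**Lemma 4.1.** *The diagram $P(m,n;x,y,w)$ is a signed sum of three prisms. Up to sign, their pairs of triangle holonomies are*

$$(x,y),\qquad (y,w),\qquad (y+m,\ y+n). \tag{4.1}$$

*Every diagram of type $K$ is a signed sum of two prisms.*

*Proof of Lemma 4.1.* Contracting any edge of $K_{3,3}$ gives a wheel with four spokes. The other two resolutions of its hub are prisms. Each of them retains one pair of opposite triangles of the wheel. This proves the second claim.

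Now contract the edge of $P$ between the squares $x$ and $y$. We obtain a wheel with rim vertices $1,2,3,4$. Its triangles over the rim edges $12,23,34,41$ have holonomies $m,x,n,y$. Thus $P$ is a signed sum of a prism with triangles $(x,y)$ and a diagram $K$. In $K$ the hub is split into a vertex $o$, adjacent to 1 and 3, and a vertex $o'$, adjacent to 2 and 4.

The four quadrilaterals of $K$ through the edge $41$ have the following holonomies, up to sign.

| remaining two vertices | $o,o'$ | $2,3$ | $o',2$ | $o,3$ |
|---|---|---|---|---|
| holonomy | $y$ | $w$ | $y+m$ | $y+n$ |

When we contract the edge $41$, these quadrilaterals become the triangles of a new wheel. Two of them are opposite exactly when their remaining vertices are disjoint. Flipping $41$ therefore produces the last two prisms of (4.1). $\Box$

**Lemma 4.2.** *Let $d\ge1$ divide $s$, let $Q\ne0$, and suppose that $\gcd(y,d,Q)=1$. Then there is $y'\equiv y\pmod d$ such that $\gcd(y',Q)$ and $\gcd(y'+s,Q)$ both divide 2.*

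*Proof of Lemma 4.2.* A prime dividing both $d$ and $Q$ divides neither $y'$ nor $y'+s$. For each odd prime $p$ dividing $Q$ but not $d$, require $y'\not\equiv0,-s\pmod p$. If $d$ is odd, require also $y'\not\equiv0,-s\pmod 4$. The Chinese remainder theorem gives such a $y'$. $\Box$

**Lemma 4.3.** *Every diagram of type $B$ or $N$ is equivalent to zero.*

*Proof of Lemma 4.3.* By (3.2), it is enough to consider $B$. Let $m$ be the holonomy of its bubble. By Lemma 3.1, we may assume that the three cycles of its theta graph have nonzero holonomies.

*Case 1: at most one of these holonomies has absolute value $|m|$.* Using Lemma 3.1 to move the feet, we can present $B$ as in (3.4) with $|n|\ne|m|$ and $|n+w|\ne|m|$. Then

$$Q=w\,(m+n)(m-n)(n+w+m)(n+w-m)\ne0.$$

By Lemma 3.1, we may change $y$ by any multiple of $d=\gcd(m,n,w)$, adjusting $x$ accordingly. Since $v$ is primitive, $\gcd(y,d)=1$. By Lemma 4.2, we may therefore assume that $\gcd(y,Q)$ and $\gcd(y+m,Q)$ divide 2.

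Apply Lemma 4.1 to both prisms in (3.4). For the first prism, the greatest common divisors of the pairs (4.1) are

$$\gcd(y,\ n+w+m),\qquad \gcd(y,\ w),\qquad \gcd(y+m,\ m-n).$$

For the second they are

$$\gcd(y+m,\ n+w-m),\qquad \gcd(y+m,\ w),\qquad \gcd(y,\ m+n).$$

All six numbers divide 2. By Lemma 3.3, $B\sim0$.

*Case 2: two of the holonomies have absolute value $|m|$.* The third holonomy is nonzero, so we can take $\lambda=(m,-m,0)$. Relation (3.2) expresses $B$ through $B((m,m,0);m)$ and $N(m,m,m)$. The first of these is symmetric by (3.1).

For the second, reflect the ring so that both edges of one bubble are reversed and the other two bubbles are exchanged. This involution $\phi$ fixes no vertex. Its invariant cycles are the multiples of $c+\phi c$, where $c$ is one of the exchanged bubbles. There are two ways to match the edges of these bubbles, and one of them gives $v(c+\phi c)=0$. So $N(m,m,m)$ is symmetric too. $\Box$

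*Proof of Theorem 1.1.* By Section 2 and Lemmas 4.1 and 4.3, it remains to show that $P(m,n;x,y,w)\sim0$.

By Lemma 4.3, the two prisms in (3.4) are always equivalent. If $|m|=|n|$, we can therefore arrange that $m=n$ and apply (3.3). Assume that $|m|\ne|n|$, and argue by induction on $d=\gcd(m,n)$. Lemma 3.3 covers $d\le2$, so let $d\ge3$.

Two successive moves (3.4), made at different squares, restore the sign of $m$ and send

$$(x,y,w)\longmapsto(x+m,\ y,\ w-m).$$

The same is possible with $n$, and with any pair of squares. Thus $y$ and $w$ can be changed independently by multiples of $d$, while $m,n$ stay fixed and $x$ is adjusted.

Since $v$ is primitive, we can name the squares so that $d\nmid y$. Put $e=\gcd(y,d)$, so that $e<d$. The integer $(y+m)/e$ is prime to $d/e$, and we may change it by any multiple of $d/e$. By the Chinese remainder theorem, we can make it prime to $m-n$. Then

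$$\gcd(y+m,\ y+n)=\gcd(y+m,\ m-n)=e.$$

We have $y\ne0$, because $d\nmid y$. Primitivity also gives $\gcd(w,d,y)=1$. Apply Lemma 4.2 to $w$, with $Q=y$ and $s=m+n$. We may then assume that $\gcd(y,w)$ and $\gcd(x,y)=\gcd(m+n+w,\ y)$ both divide 2.

The first two prisms of Lemma 4.1 are now equivalent to zero by Lemma 3.3. The third is equivalent to zero by induction, since $e<d$. Hence $P\sim0$. $\Box$

## 5. Discussion

Theorem 1.1 falls short of the orientation problem in three ways.

1. It stops at four loops.
2. It concerns Laurent polynomial beads, and says nothing about beads with poles at the roots of the Alexander polynomial.
3. It is a statement about diagrams and their weight systems. We have not classified the knot invariants with torsion coefficients that correspond to them.

The proof does show where the integral problem differs from the rational one. The moves of Section 3 reduce the label of a handle only modulo the greatest common divisor of the neighbouring holonomies, and conjugation changes the sign of the remaining residue. A rational polynomial weight system cannot depend on such a residue, but a periodic one can. At four loops, Lemma 4.1 removes this dependence.

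We do not know whether the residues can be removed at every loop order. If Theorem 1.1 holds for all $g$, then rational Vassiliev invariants do not detect orientation. If it fails, these residues are a natural place to look for a counterexample that the rational theory would miss.
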